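\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\sv}{\mathrm{sVW}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sBr}{\mathsf{A}}
\newcommand{\Hdeg}{\mathrm{H}^{\mathrm{deg}}}
\newcommand{\TL}{\mathsf{T}}
\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\allowdisplaybreaks

\begin{document}

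\title[Calibrated representations and Temperley--Lieb words]{Irreducible calibrated representations of degenerate affine periplectic Brauer algebras and Temperley--Lieb words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible calibrated representations of the degenerate affine periplectic Brauer algebra on $n$ strands, over any algebraically closed field of characteristic different from $2$. They are labeled by the elements $D$ of length $n,n-2,\ldots>0$ in a Temperley--Lieb monoid with loop value $0$. The representation labeled by $D$ has a basis of eigenvectors indexed by all words of length $n$ with product $D$. In characteristic zero we give closed formulas for the matrices of the generators. The Bratteli diagram of these representations is the Cayley graph of the monoid. The hook representations of Im and Norton, and their Pascal's triangle, are the case of a single row or column.
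\end{abstract}
\maketitle

\section*{Introduction}

The periplectic Brauer algebra $\sBr_n$ is a signed version of the Brauer algebra, generated by crossings $s_i$ and cup-caps $e_i$. Moon introduced it to study tensor representations of the periplectic Lie superalgebra \cite{Moon}. Its degenerate affine version $\sv_n$ \cite{CP},\cite{VW} has additional commuting generators $y_1,\dots,y_n$, which specialize to Coulembier's Jucys--Murphy elements of $\sBr_n$ \cite{Co}. Setting the cup-caps to zero in $\sv_n$ gives the degenerate affine Hecke algebra $\Hdeg_n$.

A representation is \emph{calibrated} if the $y_j$ act diagonalizably. These are the representations to which the method of Okounkov and Vershik \cite{OV} applies. For $\Hdeg_n$ the irreducible ones are known: in characteristic zero they have bases of standard skew tableaux \cite{Ch},\cite{Ram}, and there is a similar description in positive characteristic \cite{Kl},\cite{Ruff},\cite{KR}. Calibrated representations of $\sv_2$ were studied in \cite{DHIN}. Im and Norton \cite{IN} then found the first irreducible calibrated representations of $\sv_n$ with $e_i\neq0$. These form one-parameter families $\mathrm C_\alpha(\Lambda^kV_n)$ on the hook representations of $S_n$. Im and Norton predicted their labels as $\sBr_n$-modules and asked whether there are other examples.

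For the finite algebra over $\mathbb C$ more is now known. Nehme \cite[\S1.1]{Ne} proved that the Jucys--Murphy elements act diagonalizably on all $\sBr_n$-modules, and he presented the periplectic Brauer category by diagrams with labeled strands. Their eigenvalues are governed by the categorical Temperley--Lieb actions of \cite{Tr} and \cite{CE}. Nehme and Stroppel \cite{NS} studied the cyclotomic quotients of $\sv_n$ whose parameters are pairwise incongruent modulo $\Z$. As far as we know, the classification for $\sv_n$ itself has remained open, as has the classification for $\sBr_n$ in positive characteristic.

We solve both problems. Let $\K$ be an algebraically closed field of characteristic $p\neq2$, where $p=0$ is allowed. Let $\TL$ be the monoid with zero generated by $U_a$, $a\in\K$, subject to
\begin{equation}\label{TL}
U_a^2=0,\qquad U_aU_{a\pm1}U_a=U_a,\qquad U_aU_b=U_bU_a\quad(b\neq a\pm1).
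\end{equation}
Our main result, Theorem \ref{main}, says that \emph{the irreducible calibrated representations of $\sv_n$ are in bijection with the nonzero elements $D\in\TL$ that are products of $n$ generators. The spectrum of the representation $L_n(D)$ is}
$$\{(a_1,\dots,a_n)\in\K^n\mid U_{a_1}\cdots U_{a_n}=D\},$$
\emph{and every joint eigenspace is one-dimensional.} For $p=0$ the labels $D$ correspond to collections of skew shapes with $n,n-2,\ldots$ boxes in total. The representations of \cite{IN} come from one row or one column.

The paper is organized as follows. Section \ref{algebras} recalls the algebras and explains how to treat all $n$ at once. Section \ref{words} relates eigenvalues to words in $\TL$. Section \ref{construction} constructs enough representations, using the periplectic Lie superalgebra and tilting modules, and proves the classification. It also labels all finite-dimensional irreducible representations of $\sv_n$. Section \ref{matrices} gives the matrices of the generators on every $L_n(D)$ when $p=0$ (Theorem \ref{formulas}). Section \ref{branching} gives the branching rule (Theorem \ref{restriction}), specializes to $\sBr_n$, and confirms the labels predicted in \cite{IN}.

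\section{The finite and degenerate affine periplectic Brauer algebras}\label{algebras}

\subsection{Definitions of the algebras}

\begin{definition}\cite{VW}
The affine VW supercategory $\cV$ is the $\K$-linear category whose objects $n=0,1,2,\dots$ are pictured as $n$ strands. Its morphisms are generated by crossings $s_i$ and dots $y_j$ from $n$ to $n$, caps $c_i:n\to n-2$, and cups $u_i:n-2\to n$. Here $s_i,c_i,u_i$ involve strands $i$ and $i+1$. Generators involving disjoint sets of strands commute, after renumbering, except that cups and caps anticommute among themselves. Put $e_i=u_ic_i$. The other relations are the following, together with their translates to any position:
\begin{align*}
&\text{(R1)}\quad s_1^2=1,\quad s_1s_2s_1=s_2s_1s_2; &&\text{(R2)}\quad c_1u_2=-1,\quad c_2u_1=1;\\
&\text{(R3)}\quad s_2u_1=s_1u_2,\quad s_1u_1=-u_1; &&\text{(R4)}\quad y_2=s_1y_1s_1+s_1+e_1,\quad c_1(y_2-y_1)=c_1.
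\end{align*}
The degenerate affine periplectic Brauer algebra is $\sv_n=\End_\cV(n)$.
\end{definition}

The following consequences are \cite[Lemmas 4 and 5]{VW}:
\begin{gather}
c_1s_2=c_2s_1,\qquad c_1s_1=c_1,\qquad (y_1-y_2)u_1=u_1,\label{caps}\\
s_1y_2=y_1s_1+1-e_1,\qquad s_1y_1=y_2s_1-1-e_1.\label{slide}
\end{gather}
From (R2) and the first of these we obtain
\begin{equation}\label{rotate}
s_1=c_2u_1s_1=c_2s_3u_1=c_3s_2u_1.
\end{equation}
Since $y_1-y_2$ acts by $-1$ on $c_1$ and by $1$ on $u_1$, and $p\ne2$, we have $c_1q(y_1,y_2)u_1=0$ for every polynomial $q$. Thus dotted loops vanish.

The algebra $\sv_n$ is generated by the $s_i$, $e_i$ and $y_j$ \cite[Theorem 2, Corollary 3]{VW}. That paper works over $\mathbb C$, but its straightening of diagrams needs only the integral relations above and the vanishing of loops, so it applies over $\K$. For $\K=\mathbb C$ our $\sv_n$ is the algebra of \cite{IN}, with the same signs. The periplectic Brauer algebra is $\sBr_n\cong\sv_n/(y_1)$, and the images of the $y_j$ are its Jucys--Murphy elements. Modulo the $e_i$, the elements $s_i$ and $y_j$ satisfy the defining relations of $\Hdeg_n$. All representations of $\sv_n$, $\sBr_n$ and $\Hdeg_n$ that we classify are finite-dimensional.

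\subsection{Towers of representations}
A \emph{tower} is a linear functor $M$ from $\cV$ to vector spaces, that is, a sequence $M_0,M_1,\dots$ of vector spaces with operators satisfying the relations above. We use the standard facts about idempotent truncation:
\begin{itemize}
\item A nonzero term $L_n$ of an irreducible tower is an irreducible $\sv_n$-module.
\item Every irreducible $\sv_n$-module occurs in this way in a unique irreducible tower.
\item The subtower generated by a submodule $Y\subseteq M_n$ has $n$th term $Y$.
\item Every irreducible subquotient of $M_n$ is the $n$th term of an irreducible subquotient of $M$.
\end{itemize}

\begin{lemma}\label{bottom}
Let $L$ be an irreducible tower with $L_n\neq0$ for some $n\geq1$, and let $m$ be minimal with $L_m\neq0$. Then $m\geq1$, and $L_j\neq0$ exactly for $j=m,m+2,\dots$. The $e_i$ act by zero on $L_n$ if and only if $n=m$. The irreducible $\Hdeg_m$-module $X=L_m$ determines $L$. If $L_n$ is finite-dimensional, or calibrated, then so is $X$.
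\end{lemma}

\begin{proof}
The space $\K[y_1,y_2]u_1$ is killed by $e_1$, so it is stable under $s_1$ by \eqref{slide} and (R3). Hence $c_1hu_1=0$ for all $h\in\sv_2$. Every composite $0\to n\to0$ is a combination of such morphisms, so $L_0=0$.

For $j\geq1$, (R2) shows that the cups $L_j\to L_{j+2}$ are injective and the caps $L_{j+2}\to L_j$ are surjective. Morphisms preserve the parity of the number of strands. This gives the assertions about $L_j$ and $e_i$. Finally, a product of cups embeds $L_m$ in $L_n$ and intertwines $y_1,\dots,y_m$ with the last $m$ dots.
\end{proof}

We write $L=L(X)$ and $L_n=L_n(X)$.

\section{Calibrated representations and Temperley--Lieb words}\label{words}

\subsection{Words}
A \emph{word} is a finite sequence $\ba=(a_1,\dots,a_n)$ of \emph{letters} $a_j\in\K$. Its \emph{product} is $U_\ba=U_{a_1}\cdots U_{a_n}\in\TL$, and we call $\ba$ a \emph{word for} $U_\ba$. Two letters are \emph{adjacent} if they differ by $\pm1$, and \emph{distant} if they are neither equal nor adjacent. Words are \emph{equivalent}, $\ba\sim\bb$, if they are related by swaps of consecutive distant letters. A word is \emph{reduced} if no equivalent word contains consecutive letters $(a,a)$ or $(a,a\pm1,a)$.

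By the monomial basis theorem for generalized Temperley--Lieb algebras \cite{Fan},\cite{Gra}, taking products is a bijection from equivalence classes of reduced words to $\TL\setminus\{0\}$. Let $\ell(D)$ be the length of a reduced word for $D$. If $D\neq0,1$, there are words for $D$ of length $n$ exactly when $n\in\{\ell(D),\ell(D)+2,\dots\}$.

Words have the usual pictures. Arrange each coset of the subgroup $\Z1\subseteq\K$ as a sequence of columns, in the plane if $p=0$ and around a cylinder if $p>0$. Place a vertical strand between any two neighboring columns. Draw the letter $a$ as a cup-cap in column $a$, and stack the letters from top to bottom. The last two relations in \eqref{TL} are isotopies, and $(a,a)$ contains a contractible loop.

The next lemma is known; part (3) is the star reducibility studied by Fan \cite{Fan} and Green \cite{Gre}.

\begin{lemma}\label{heaps}
Let $\ba$ be reduced.
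\begin{enumerate}
\item Between any two occurrences of a letter $a$ in $\ba$, both $a+1$ and $a-1$ occur.
\item We have $U_aU_\ba=0$ if and only if $\ba$ is equivalent to a word beginning with $a$. The same holds on the right. An arbitrary word has product $0$ if and only if its picture has a contractible loop.
\item Either the letters of $\ba$ are pairwise distant, or $\ba$ is equivalent to a word that begins or ends with two adjacent letters.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Among all pairs of equal letters $a$ with no $a+1$ between them, choose a closest one. Since $\ba$ is reduced, at least two letters adjacent to $a$ lie between them. These are two copies of $a-1$ with no $a$ between them, a contradiction. The argument for $a-1$ is symmetric.

(2) By (1), a strand that has just crossed column $a$ from left to right can next cross only column $a+1$, again from left to right. So strands move monotonically in the horizontal direction, and $\ba$ has no contractible loop. This proves the last assertion. A contractible loop in $(a,\ba)$ must close up a strand of $\ba$ that starts and ends at the top and crosses just one column, namely $a$. Such a strand exists exactly when the first letter of $\ba$ among $a-1,a,a+1$ is $a$.

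(3) Move all letters as far left as possible, to write $\ba\sim F_1\cdots F_r$. Each $F_j$ consists of pairwise distant letters, and each letter of $F_{j+1}$ is adjacent to a letter of $F_j$. Suppose that $r\geq2$ and that no equivalent word begins with two adjacent letters. Then $b\pm1\in F_1$ for all $b\in F_2$. Inductively, $b\pm1\in F_j$ for all $b\in F_{j+1}$: one neighbor of $b$ lies in $F_j$, so $b\in F_{j-1}$, and (1) applies. The set $F_r$ is finite and has no adjacent letters, and $p\neq2$. So some $b\in F_r$ has $b+2\notin F_r$, and then $\ba\sim(\dots,b+1,b)$.
\end{proof}

\subsection{Weights of regular towers}
Let $M$ be a tower with finite-dimensional terms. For a word $\ba$ of length $n$, let $M_\ba\subseteq M_n$ be the generalized eigenspace on which each $y_j$ has eigenvalue $a_j$. We call $\ba$ a \emph{weight} if $M_\ba\neq0$. The projection onto $M_\ba$ is a polynomial in the dots. For $h\in\sv_n$, let $h_\ba\in\End(M_\ba)$ be $h$ followed by this projection. We use the same notation for $\Hdeg_n$-modules.

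\begin{definition}
A tower is \emph{regular} if its terms are finite-dimensional and no weight has two equal consecutive letters.
\end{definition}

Adding a strand on the left or on the right gives \emph{shifted} towers ${}^aM$ and $M^a$, with
$$({}^aM)_\ba=M_{(a,\ba)},\qquad (M^a)_\ba=M_{(\ba,a)}.$$
They are regular if $M$ is.

By (R4), the cap $c_i$ kills $M_\ba$ unless $a_{i+1}=a_i+1$. By \eqref{caps}, $u_i=\sum_tu_i^t$, where the component $u_i^t$ inserts the letters $(t,t-1)$. Put $\delta_i=y_i-y_{i+1}$ and $\phi_i=s_i\delta_i+1$. Equation \eqref{slide} gives $s_i\delta_i+\delta_is_i=-2$, and then
\begin{equation}\label{phi}
\phi_i\delta_i=-\delta_i\phi_i,\qquad\phi_i^2=1-\delta_i^2,\qquad[\phi_i,y_i+y_{i+1}]=2e_i.
\end{equation}
So on any subspace of $M_\ba$ that is stable under the dots and killed by $e_i$, the operator $\phi_i$ interchanges $y_i$ and $y_{i+1}$. It maps such a subspace into $M_{s_i\ba}$.

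\begin{lemma}\label{local}
Let $M$ be regular, and let $\bx,\bz$ be words with $\bx$ of length $i-1$.
\begin{enumerate}
\item If $a,b$ are distant, then $\phi_i:M_{\bx(a,b)\bz}\to M_{\bx(b,a)\bz}$ is an isomorphism.
\item The caps $c_i:M_{\bx(a,a+1,a)\bz}\to M_{\bx(a)\bz}$ and $c_{i+1}:M_{\bx(a,a-1,a)\bz}\to M_{\bx(a)\bz}$ are isomorphisms. Their inverses are $-u_{i+1}^{a+1}$ and $u_i^a$.
\end{enumerate}
Consequently $\dim M_\ba$ depends only on $U_\ba$, and it is zero if $U_\ba=0$.
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{phi}. For (2) we may shift and assume that $\bx,\bz$ are empty. By (R2), it is enough to show that the caps are injective.

On $M_{(a,a+1,a)}$ we have $e_2=0$, so $\phi_2$ maps this space into $M_{(a,a,a+1)}=0$. Hence $\delta_2^2=1$ there, which gives $\delta_2=1$ and $s_2=-1$. Let $K$ be the kernel of $c_1$ on this space. It is stable under $y_3$, hence under $y_2=y_3+1$, and hence under $y_1$ by (R4). So $\phi_1K\subseteq M_{(a+1,a,a)}=0$, and in the same way $s_1=1$ on $K$. The braid relation now reads $-1=1$ on $K$, so $K=0$. For $(a,a-1,a)$, exchange the roles of the first and third strands.
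\end{proof}

We need the following classical facts about $\Hdeg_m$ \cite{Ch},\cite{Ram},\cite{Ruff},\cite{KR}. We recall the proof, since we allow arbitrary eigenvalues.

\begin{lemma}\label{hecke}
Let $X$ be a finite-dimensional $\Hdeg_m$-module.
\begin{enumerate}
\item If $X$ is calibrated, then its weights are reduced.
\item If no weight has two equal consecutive letters, then every $h_\ba$, $h\in\Hdeg_m$, is given by a polynomial in the dots.
\item If $X$ is irreducible and calibrated, then its weights are all equivalent, and any one of them determines $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\delta_iv=0$, then $\delta_is_iv=-2v$, so $v=0$ because $\delta_i$ is diagonalizable. Thus no weight contains $(a,a)$. Now apply the proof of Lemma \ref{local} with all caps equal to zero.

(2) In $\Hdeg_m$ the $\phi_i$ satisfy the braid relations, so they define elements $\phi_w$ for $w\in S_m$. The $\delta_i$ are invertible on $X$. Hence every $h$ acts as $\sum_w\phi_wq_w$ with polynomials $q_w$, and $\phi_wX_\ba\subseteq X_{w\ba}$. If $w$ reverses the order of two equal letters, then $\phi_w$ kills $X_\ba$. So only $w=1$ contributes to $h_\ba$.

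(3) Let $\ba,\bb$ be weights. By irreducibility, $\phi_{w'}\phi_w\neq0$ on $X_\ba$ for some $w,w'$ with $w\ba=\bb$ and $w'\bb=\ba$. Neither permutation reverses equal letters, so $w'=w^{-1}$. By \eqref{phi}, $\phi_{w^{-1}}\phi_w$ acts as $\prod(1-(a_i-a_j)^2)$, the product being over the inversions of $w$. So $w$ reverses only distant letters, and $\ba\sim\bb$.

Suppose a nonisomorphic irreducible calibrated module $X'$ also has weight $\ba$. By the density theorem, some $h$ acts as $1$ on $X$ and as $0$ on $X'$. This contradicts (2) for $X\oplus X'$, because a polynomial has only one eigenvalue on a weight space.
\end{proof}

Part (2) extends to towers.

\begin{proposition}\label{polynomial}
Let $M$ be regular, let $\ba$ have length $n$, and let $h\in\sv_n$. Then $h_\ba$ is given by a polynomial in the dots.
\end{proposition}

\begin{proof}
We use induction on $n$, for all $M$ at once. For $n=0$, $h$ is a scalar. The isomorphisms of Lemma \ref{local} and their inverses are restrictions of morphisms of $\cV$. They identify each dot on the swapped or shortened word with a dot on the original word. Conjugating by them, we may replace $\ba$ by an equivalent word, and by induction we may assume that $\ba$ is reduced. We apply Lemma \ref{heaps}(3).

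Suppose the letters of $\ba$ are pairwise distant. Then $\sum_{w\in S_n}M_{w\ba}$ is killed by all $e_i$ and is stable under all $s_i$ and $y_j$. So Lemma \ref{hecke}(2) applies.

Suppose next that $\ba=(a,b,\br)$ with $b=a\pm1$. Put $\ba^+=(a,b,a,b,\br)$ and $h'=(1_2\otimes h)_{\ba^+}$, where $1_2\otimes h$ is $h$ with two strands added on the left.
\begin{itemize}
\item If $b=a+1$, then $c_1h'=h_\ba c_1$. By Lemma \ref{local}, both $c_3$ and $-c_1$ are inverse to $u_2^b:M_\ba\to M_{\ba^+}$. Hence $h_\ba=c_3h'u_2^b$.
\item If $b=a-1$, then $h'u_1^a=u_1^ah_\ba$. Both $u_1^a$ and $-u_3^a$ are inverse to $c_2:M_{\ba^+}\to M_\ba$. Hence $h_\ba=-c_2h'u_3^a$.
\end{itemize}
Neither expression involves the first strand. So $h_\ba=h''_{(b,\br)}$, computed in ${}^aM$, for some $h''\in\sv_{n-1}$, and induction applies. A word ending in two adjacent letters is treated symmetrically.
\end{proof}

\begin{corollary}\label{multone}
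The nonzero weight spaces of an irreducible regular tower are one-dimensional. Two irreducible regular towers with a common weight are isomorphic.
\end{corollary}

\begin{proof}
By the density theorem, the operators $h_\ba$ fill up $\End(L_\ba)$. They commute, so $\dim L_\ba\leq1$. The second assertion follows as in Lemma \ref{hecke}(3), by applying Proposition \ref{polynomial} to the direct sum.
\end{proof}

\section{Construction and classification of the irreducible calibrated representations}\label{construction}

\subsection{Towers built from paths}
The construction in this subsection combines the functor of Arakawa and Suzuki \cite{AS}, in its periplectic form \cite{CP},\cite{VW}, with tilting modules as used by Mathieu for symmetric groups \cite{Ma}.

Fix positive integers $m_1,\dots,m_r$, all less than $p$ if $p>0$, and scalars $\alpha_1,\dots,\alpha_r\in\K$. Let $\cP$ be the set of integer tuples $\nu=(\nu_{t,i})_{1\leq t\leq r,\,1\leq i\leq m_t}$ with
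$$\nu_{t,1}>\dots>\nu_{t,m_t},\qquad\text{and}\qquad\nu_{t,1}-\nu_{t,m_t}<p\ \text{ if }p>0.$$
A \emph{step} changes one coordinate $\nu_{t,i}$ by $\pm1$ and stays in $\cP$. Its \emph{label} is $\alpha_t+\nu_{t,i}\in\K$, evaluated before the step.

Let $V=V_1\oplus\dots\oplus V_r$ with $\dim V_t=m_t$, and let $G=\prod_tGL(V_t)$. For $\nu\in\cP$, let $S(\nu)$ be the irreducible $G$-module with highest weight $(\nu_{t,i}+i-1)$. We use the fusion rule of \cite{GK},\cite{GM}, applied to each factor of $G$:
\begin{quote}
The module $S(\nu)\otimes V_t$ is the direct sum of a negligible tilting module and the modules $S(\nu')$, where $\nu'\in\cP$ is obtained by raising one $\nu_{t,i}$ by $1$. The same holds for $V_t^*$, with lowering in place of raising. Negligible tilting modules have no summand $S(\nu)$, $\nu\in\cP$, and they remain negligible when tensored with $V_t$ or $V_t^*$.
\end{quote}
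For $p=0$ this is Pieri's rule, and there are no negligible summands.

\begin{lemma}\label{paths}
For $\mu,\lambda\in\cP$ there is a tower $M$ with finite-dimensional terms such that $\dim M_\ba$ is the number of paths from $\mu$ to $\lambda$ with sequence of labels $\ba$.
\end{lemma}

\begin{proof}
Let $W=V\oplus\bar V$, where $V$ is even with a basis $v_i$ adapted to the $V_t$, and $\bar V=V^*$ is odd with dual basis $v_{\bar i}$. Let $s$ be the signed flip of $W\otimes W$. Let $c$ be the odd form whose nonzero values are $c(v_i\otimes v_{\bar i})=c(v_{\bar i}\otimes v_i)=1$, and let $u(1)=\sum_i(v_i\otimes v_{\bar i}-v_{\bar i}\otimes v_i)$. The periplectic Lie superalgebra $\g$ is the stabilizer of $c$. In terms of matrix units, $s+uc$ is the element
$$\Omega=\sum_{i,j}\Big((E_{ij}-E_{\bar j\bar i})\otimes(E_{ji}+E_{\bar i\bar j})+(E_{\bar ij}-E_{\bar ji})\otimes E_{j\bar i}-(E_{i\bar j}+E_{j\bar i})\otimes E_{\bar ji}\Big)$$
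of $\g\otimes\End(W)$. For any $\g$-supermodule $P$, placed in position $0$, the spaces $P\otimes W^{\otimes n}$ form a tower with $y_j=\sum_{0\leq i<j}\Omega_{ij}$. Its operators supercommute with $\g$ \cite{VW}. These are identities over $\Z[\frac12]$, so they hold over $\K$.

Give $V_t$ degree $r+1-t$, and give $\bar V_t$ the opposite degree. Splitting by the sign of the degree, write $\g=\g^-\oplus\g^0\oplus\g^+$, where $\g^0=\operatorname{Lie}G$. Write $\Omega=\Omega^-+\Omega^0+\Omega^+$ according to the degree of the first factor. If $\Omega^-=\sum x\otimes x'$, put $\kappa=\sum xx'\in\End(W)$. With $k_t=m_1+\dots+m_{t-1}$, the formula for $\Omega$ gives
\begin{equation}\label{kappa}
\kappa|_{V_t}=k_t,\qquad\kappa|_{\bar V_t}=-\sum_{t'>t}m_{t'}+(\dim V-1)=k_t+m_t-1.
\end{equation}

Let $N$ be $S(\mu)$ with the action of $\g^0$ twisted by $\sum_t(\alpha_t+k_t)\operatorname{tr}_{V_t}$, and with $\g^+$ acting by zero. Take $P=U(\g)\otimes_{U(\g^0\oplus\g^+)}N$. The $\g^-$-coinvariants of $P\otimes W^{\otimes n}$ form a tower, and by the PBW theorem they are identified with $N\otimes W^{\otimes n}$. In the coinvariants, the action of $x\in\g^-$ on positions $0,\dots,j-1$ equals minus its action on positions $j,\dots,n$. Therefore
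\begin{equation}\label{triangular}
y_j=\Big(\sum_{0\leq i<j}\Omega^0_{ij}-\kappa_j\Big)+\sum_{0<i<j}\Omega^+_{ij}-\sum_{l>j}\Omega^-_{lj}.
\end{equation}
All operators of this tower commute with the untwisted action of $G$.

For a finite-dimensional $G$-module $Y$, let $F(Y)$ be the quotient of $\Hom_G(S(\lambda),Y)$ by the subspace of maps that are not split injections. Then $F$ is a linear functor, and $\dim F(Y)$ is the multiplicity of $S(\lambda)$ as a direct summand of $Y$. Define $M_n=F(N\otimes W^{\otimes n})$.

Decompose $W^{\otimes n}$ into tensor products of the $V_t$ and $\bar V_t$, ordered lexicographically by degree. Each term in the last two sums of \eqref{triangular} raises the degree of the earliest position that it changes. So the $y_j$ are block triangular, and their diagonal blocks are given by the expression in parentheses.

On a diagonal block, apply the fusion rule one tensor factor at a time. This gives a basis of the corresponding summand of $M_n$ indexed by paths. Without the twist, $\Omega^0$ acts on $S(\nu)\otimes V_t$ as the split Casimir operator of $\mathfrak{gl}(V_t)$, and on $S(\nu)\otimes\bar V_t$ as its negative. On the summand that changes $\nu_{t,i}$, its eigenvalue is therefore $\nu_{t,i}$ in the first case and $\nu_{t,i}+m_t-1$ in the second. The twist adds $\alpha_t+k_t$. Subtracting \eqref{kappa} leaves $\alpha_t+\nu_{t,i}$ in both cases, which is the label of the step.
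\end{proof}

\begin{proposition}\label{existence}
Every word with nonzero product is a weight of some regular tower.
\end{proposition}

\begin{proof}
By Lemma \ref{local} we may assume that the word $\ba$ is reduced, and we use induction on its length. The empty word is a weight of the tower $\K,0,0,\dots$. Suppose $\ba\sim(a,b,\br)$ with $a,b$ adjacent. By induction $(b,\br)$ is a weight of a regular tower $M$. So is $(b,a,b,\br)$, and thus $\ba$ is a weight of ${}^bM$. The same argument works on the right.

By Lemma \ref{heaps}(3), it remains to treat words with pairwise distant letters. Let $\alpha_1,\dots,\alpha_r$ represent the distinct cosets of $\Z1$ that meet $\ba$. Choose the $m_t$ and $\mu\in\cP$ so that the elements $\alpha_t+\mu_{t,i}$ are the letters of $\ba$. Let $\lambda$ be obtained by raising every coordinate of $\mu$ by $1$. Since the letters are distant, the coordinates can be raised in any order without leaving $\cP$. So $\ba$ is a weight of the tower of Lemma \ref{paths}.

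For every $\nu\in\cP$ the elements $\alpha_t+\nu_{t,i}$ are distinct. After a step with label $a$, none of them equals $a$. Hence the tower is regular.
\end{proof}

\subsection{The classification}

\begin{proposition}\label{oneclass}
All weights of an irreducible regular tower have the same product.
\end{proposition}

\begin{proof}
Let $\ba,\bb$ be weights of an irreducible regular tower $L$. By Corollary \ref{multone}, a regular tower with weight $\ba$ has $L$ as a subquotient. Applying this to shifted towers, we see that for all words $\bx,\bz$:
\begin{equation}\label{star}
\text{a regular tower has weight }\bx\ba\bz\text{ if and only if it has weight }\bx\bb\bz.
\end{equation}

We prove by induction on $N$, for all $L$ at once, that any two weights of length at most $N$ have the same product. It suffices to compare a weight $\ba$ of minimal length $m$ with a weight $\bb$ of length $N$. The word $\ba$ is reduced, and by induction we may assume that $\bb$ is reduced too. If $N=m$, then $L_m$ is an irreducible calibrated $\Hdeg_m$-module, and Lemma \ref{hecke}(3) applies. So suppose $N\geq m+2$.

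If $\bb\sim(a,\dots)$, then no regular tower has weight $(a,\bb)$. By \eqref{star} and Proposition \ref{existence} we get $U_aU_\ba=0$, so $\ba\sim(a,\dots)$ by Lemma \ref{heaps}(2). The same holds for last letters. As $m<N$, it follows that the letters of $\bb$ are not pairwise distant.

By Lemma \ref{heaps}(3) and symmetry, we may therefore assume that $\bb=(a,b,\br)$ with $a,b$ adjacent. Let $L'$ be an irreducible subquotient of ${}^aL$ with weight $(b,\br)$. By Lemma \ref{local}, $L'$ has weight $(b,\bb)$, and by \eqref{star} it has weight $(b,\ba)$. The words $(b,\br)$ and $(b,\ba)$ have length at most $N-1$. Induction gives
$$U_bU_\ba=U_bU_\br=U_bU_\bb.$$
Both $\ba$ and $\bb$ are equivalent to words beginning with $a$. Multiplying on the left by $U_a$ thus gives $U_\ba=U_\bb$.
\end{proof}

\begin{theorem}\label{main}
Let $\K$ be algebraically closed of characteristic different from $2$, and let $n\geq1$.
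\begin{enumerate}
\item For each nonzero $D\in\TL$ there is a unique irreducible regular tower $L(D)$ whose weights are the words for $D$. Each weight has multiplicity one.
\item The modules $L_n(D)$, for $D\neq0,1$ with $\ell(D)\in\{n,n-2,\dots\}$, form a complete list of pairwise nonisomorphic irreducible calibrated representations of $\sv_n$. In particular,
$$\dim L_n(D)=\#\{(a_1,\dots,a_n)\in\K^n\mid U_{a_1}\cdots U_{a_n}=D\}.$$
The $e_i$ act by nonzero operators if and only if $\ell(D)<n$.
\item The modules $L_n(X)$, for $X$ an irreducible $\Hdeg_m$-module and $m\in\{n,n-2,\dots\}$ positive, form a complete list of pairwise nonisomorphic finite-dimensional irreducible representations of $\sv_n$. The module $L_n(X)$ is calibrated if and only if $X$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition \ref{existence}, some irreducible regular tower has a word for $D$ as a weight. By Lemma \ref{local} it has all of them, and by Proposition \ref{oneclass} it has no others. Corollary \ref{multone} gives uniqueness and multiplicity one.

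(2) The modules listed are irreducible, and they are calibrated because their weight spaces are lines. Their weights distinguish them. Conversely, by Lemma \ref{bottom}, an irreducible calibrated module is $L_n(X)$ for an irreducible calibrated $\Hdeg_m$-module $X$. By Lemma \ref{hecke}(1), $X$ has a reduced weight $\ba$. Put $D=U_\ba$, so that $\ell(D)=m$. Then $L_m(D)$ is an irreducible calibrated $\Hdeg_m$-module with weight $\ba$. So $L_m(D)\cong X$ by Lemma \ref{hecke}(3), and $L(X)\cong L(D)$. The assertion about $e_i$ is in Lemma \ref{bottom}.

(3) In view of Lemma \ref{bottom} and the preceding paragraph, we need only show that each irreducible $\Hdeg_m$-module $X$ is the lowest term of an irreducible tower with finite-dimensional terms. Let $(\alpha_1,\dots,\alpha_m)$ be a weight of $X$. Apply Lemma \ref{paths} with $r=m$, all $m_t=1$, $\mu=(0,\dots,0)$ and $\lambda=(1,\dots,1)$. Then $M_j=0$ for $j<m$, and $M_m$ has as a basis the permutations of $v_1\otimes\dots\otimes v_m$. By \eqref{triangular}, this last vector is an eigenvector of weight $(\alpha_1,\dots,\alpha_m)$. So $M_m$ is the $\Hdeg_m$-module induced from that character of $\K[y_1,\dots,y_m]$, and it maps onto $X$. The required tower is a subquotient of $M$.
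\end{proof}

\section{Matrices for the irreducible calibrated representations}\label{matrices}

In this section $p=0$.

\subsection{The formulas}
Choose a parity function $\pi:\K\to\Z/2$ with $\pi(a+1)=\pi(a)+1$, and a function $\rho:\K\setminus\{0,1\}\to\K^\times$ with
\begin{equation}\label{rho}
\rho(1-d)=\rho(d),\qquad\rho(d)\rho(-d)=1-d^{-2}\quad(d\neq0,\pm1).
\end{equation}
Such a $\rho$ exists. The reflections $d\mapsto1-d$ and $d\mapsto-d$ compose to a translation, so the conditions \eqref{rho} link the values of $\rho$ along chains without cycles. One value may be chosen freely in each chain. For example, we may take $\rho(-1)=\rho(2)=1$, $\rho(-2)=\rho(3)=\frac34$, $\rho(-3)=\rho(4)=\frac{32}{27}$, and so on.

\begin{theorem}\label{formulas}
The module $L_n(D)$ has a basis $v_\ba$, indexed by the words $\ba$ of length $n$ for $D$, with $y_jv_\ba=a_jv_\ba$ and the following action of $s_i$ and $e_i$. Put $v_\bb=0$ if $U_\bb\neq D$, and write $\ba=\bx(a,b)\bz$ with $\bx$ of length $i-1$.
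\begin{enumerate}
\item If $b\neq a+1$, then $e_iv_\ba=0$ and
$$s_iv_\ba=\frac1{b-a}\,v_\ba+(-1)^{\pi(a)\pi(b)}\rho(b-a)\,v_{\bx(b,a)\bz}.$$
\item If $b=a+1$ and $U_{\bx\bz}\neq D$, then $e_iv_\ba=0$ and $s_iv_\ba=v_\ba$.
\item If $b=a+1$ and $U_{\bx\bz}=D$, then
$$e_iv_\ba=\sum_{t\neq b}(-1)^{\pi(t)}v_{\bx(t,t-1)\bz},\qquad s_iv_\ba=v_\ba+\sum_{t\neq b}\frac{(-1)^{\pi(t)}}{t-b}\,v_{\bx(t,t-1)\bz}.$$
\end{enumerate}
\end{theorem}

\begin{example}
Take $\pi(0)=0$ and $\rho(-1)=1$. For $D=U_0$ and $n=3$, the basis is $v_{(0,-1,0)},v_{(0,1,0)}$, and we recover the matrices of \cite{IN}:
$$s_1=\begin{pmatrix}-1&-1\\0&1\end{pmatrix},\quad s_2=\begin{pmatrix}1&0\\-1&-1\end{pmatrix},\quad e_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad e_2=\begin{pmatrix}0&0\\-1&0\end{pmatrix}.$$
For $D=U_0U_2$ and $n=4$ the dimension is $16$, and $y_1$ has eigenvalues $0$ and $2$. Two typical formulas are
$$s_1v_{(0,1,2,0)}=v_{(0,1,2,0)}-v_{(0,-1,2,0)}+v_{(2,1,2,0)},\qquad s_2v_{(0,2,1,0)}=-v_{(0,2,1,0)}+v_{(0,1,2,0)}.$$
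\end{example}

\subsection{Moves between words}
The following operations on words are called \emph{moves}. As before, $\bx$ has length $i-1$.
\begin{gather*}
\sigma_i:\bx(a,b)\bz\to\bx(b,a)\bz\quad(b\neq a,a+1),\\
c_i:\bx(a,a+1)\bz\to\bx\bz,\qquad u_i^t:\bx\bz\to\bx(t,t-1)\bz.
\end{gather*}
A \emph{system of moves} for $D$ consists of a line $M_\ba$ for each word for $D$, the zero space for every other word, and a linear map for each move. It defines operators $y_j$, $c_i$, $u_i=\sum_tu_i^t$ and $s_i$. Here $y_j=a_j$ on $M_\ba$, the cap $c_i$ is zero where there is no such move, and on $M_{\bx(a,b)\bz}$ we put
\begin{equation}\label{shape}
s_i=\frac1{b-a}+\sigma_i\quad(b\neq a+1),\qquad s_i=1+\sum_{t\neq b}\frac{u_i^tc_i}{t-b}\quad(b=a+1).
\end{equation}

Up to normalization, the relations in the next lemma are those of Nehme's labeled diagram category \cite[\S1]{Ne}, where scalars like \eqref{rho} also appear.

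\begin{lemma}\label{moves}
The tower $L(D)$ comes from a system of moves. A system of moves defines a tower if and only if the following hold at every position and with any surrounding letters.
\begin{itemize}
\item[(M0)] $c_1\sigma_1=0$ and $\sigma_1u_1^t=0$; also $u_1^{a+1}c_1=0$ on $(a,a+1)$.
\item[(M1)] Moves at disjoint positions commute, except that cups and caps anticommute among themselves.
\item[(M2)] $c_1u_2^{a+1}=-1$ and $c_2u_1^a=1$ on $(a)$.
\item[(M3)] $\sigma_1^2=1-(b-a)^{-2}$ on $(a,b)$, for $a,b$ distant.
\item[(M4)] $c_1\sigma_2=c_2\sigma_1$ on $(a,b,a+1)$.
\item[(M5)] $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$ on $(a,b,f)$, if none of $b-a$, $f-b$, $f-a$ is $0$ or $1$.
\end{itemize}
\end{lemma}

\begin{proof}
In $L(D)$ we have $s_1=(1-\phi_1)/(b-a)$ on the weight $(a,b)$. By \eqref{phi}, this has the form \eqref{shape} if $b\neq a+1$. If $b=a+1$, then $s_1-1$ maps into weights $(t,t-1)$. The relation $y_2s_1-s_1y_1=1+e_1$ shows that $t-b$ times its $t$-component is $u_1^tc_1$. The component with $t=b$ vanishes, because by \eqref{rotate} it factors through the weight $(a+1,a,a,a+1)$. So \eqref{shape} holds.

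Now take any system of moves, and compare components in the relations of $\cV$. The commutation rules are equivalent to (M1), and (R2) is equivalent to (M2). The relations $c_1s_1=c_1$, $s_1u_1=-u_1$ and $y_2s_1-s_1y_1=1+e_1$ are equivalent to the three parts of (M0). Given these, $s_1^2=1$ is equivalent to (M3), and (R4) follows.

On $(a,b,f)$, equations \eqref{shape} and (M2) give
$$c_1s_2=\frac{c_1}{f-b}+\frac{c_2}{b-a}+c_1\sigma_2,\qquad c_2s_1=\frac{c_1}{f-b}+\frac{c_2}{b-a}+c_2\sigma_1,$$
where the last terms are present only if $f=a+1$. So $c_1s_2=c_2s_1$ is equivalent to (M4). This identity implies \eqref{rotate}, and hence the remaining part of (R3):
$$s_1u_2=c_3s_2u_1u_2=-c_3u_4s_2u_1=s_2u_1.$$

It remains to show that, given all the other relations, $B=s_1s_2s_1-s_2s_1s_2$ vanishes if and only if (M5) holds. By (R3) and \eqref{caps},
$$Bu_i=0,\quad c_iB=0\quad(i=1,2),\qquad Bs_1=-s_2B,\quad Bs_2=-s_1B.$$
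By \eqref{slide},
$$By_3-y_1B=(s_2s_1e_2-e_1s_2s_1)+(s_2e_1s_2-s_1e_2s_1).$$
Both brackets vanish by (R3) and \eqref{caps}. Using (R4) we then get $By_2=y_2B$ and $By_1=y_3B$. So $B$ maps the weight $(a,b,f)$ to $(f,b,a)$.

Next, \eqref{caps} and \eqref{rotate} give $c_4s_3s_2s_3u_1=s_1s_2s_1$ and $c_4s_2s_3s_2u_1=s_2s_1s_2$. Thus $B=-c_4(1\otimes B)u_1$. So $B$ vanishes on $(a,b,f)$ provided it vanishes on $(f-1,a,b)$ with all surrounding letters. Passing from the first triple to the second permutes cyclically the numbers
$$d_1=b-a,\qquad d_2=f-b,\qquad d_3=a-f+1.$$
If some $d_j$ is $0$, we may assume $d_1=0$, and then the weight space is zero. If some $d_j$ is $1$, we may assume $d_3=1$, so the triple is $(a,b,a)$. Its weight space is zero unless $b=a\pm1$. In that case, by (M2), it is the image of a component of $u_1$ or $u_2$. Since $Bu_i=0$ and $B$ sends distinct weights to distinct weights, $B$ vanishes on it.

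The remaining triples are those in (M5). Expand $s_1s_2s_1$ and $s_2s_1s_2$ by \eqref{shape}. A cap can be applied only to two letters that were swapped earlier at the same position, and then it gives zero by (M0). So the component of $B$ in $(f,b,a)$ is $\sigma_1\sigma_2\sigma_1-\sigma_2\sigma_1\sigma_2$.
\end{proof}

\begin{lemma}\label{nonzero}
In $L(D)$, every move between two words for $D$ is nonzero.
\end{lemma}

\begin{proof}
Swaps of distant letters are invertible. Every other move is $\bx F\bz\to\bx F'\bz$, where $F\to F'$ is one of the arrows
$$\varnothing\longrightarrow(a+1,a)\longrightarrow(a,a+1)\longrightarrow\varnothing.$$
(Their pictures form the bypass triangle of contact topology; see \cite{HT}.) Draw $F$ inside a box covering columns $a$ and $a+1$, with three legs at the top and three at the bottom. The following changes do not affect whether the move is zero.
\begin{itemize}
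\item[(i)] Replacing $\bx$ or $\bz$ by a word with the same product. This follows from Lemma \ref{local} and (M1).
\item[(ii)] Carrying a letter distant from $a$ and $a+1$ across the box. This follows from (M4), from (M5), and from the identity $\sigma_2u_1^t=\sigma_1u_2^t$, which is a component of (R3).
\end{itemize}

If all six legs led to the boundary of the picture, then the picture would determine $F$. So two legs are joined outside the box. Choose an innermost such arc $\gamma$. It joins two cyclically consecutive legs. Together with the segment $\beta$ of the box between them, it bounds a disc whose interior meets no strand.

Let $\Lambda$ be the horizontal line through the middle of the box, separating $\bx$ from $\bz$. It meets the disc in chords. Suppose some chord has both ends on $\gamma$. Choose one that cuts off, on the side away from $\beta$, a part of the disc containing no other chord. The corresponding part of $\gamma$ is an arch in $\bx$ or in $\bz$. It joins the two sides of a single column $f$, with $f\geq a+3$ or $f\leq a-2$.

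By symmetry, suppose that the arch lies in $\bx$ and that $f\geq a+3$. Then $U_\bx U_f=0$, so by Lemma \ref{heaps}(2) the element $U_\bx$ has a word ending in $f$. Hence
$$U_\bx=U_\bx U_{f+1}U_{f+2}\cdots U_NU_{N-1}\cdots U_f$$
for any $N>f$ in $f+\Z$. Take $N$ larger than all letters of that coset in use. By (i) and (ii), we may replace $\bx$ by $\bx(f+1,\dots,N)$ and $\bz$ by $(N-1,\dots,f)\bz$. This is an isotopy outside the box. It pulls the arch across $\Lambda$, and its only new crossings with $\Lambda$ lie on the vertical strand to the right of column $N$. That strand is not part of $\gamma$. So $\gamma$ now meets $\Lambda$ in two fewer points. Repeating this, we may assume that no chord has both ends on $\gamma$.

Suppose $\gamma$ joins two top legs. Then it misses $\Lambda$, so by (i) we may assume that $\bx$ ends in $a$ or in $a+1$. One of the three fillings of the box creates a loop. The move between the other two is one of the isomorphisms in Lemma \ref{local}(2). Two bottom legs are treated in the same way.

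Suppose $\gamma$ joins the two left legs. Then it crosses $\Lambda$ once, next to the box. By (i) we may assume that $\bx$ ends in $a-1$ and $\bz$ begins with $a-1$. The empty filling creates a loop, so the move is $\sigma_2$ on $(a-1,a+1,a,a-1)$. By (M4), $c_1\sigma_2=c_2\sigma_1$, and the right side is an isomorphism by Lemma \ref{local}. For the two right legs, the move is $\sigma_2$ on $(a+2,a+1,a,a+2)$, and $c_3\sigma_2=c_2\sigma_3$ is again an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formulas}]
Write $\pi(\bx)$ for the sum of the parities of the letters of $\bx$. Define a system of moves on the lines $\K v_\ba$, $U_\ba=D$, by
\begin{gather*}
\sigma_iv_{\bx(a,b)\bz}=(-1)^{\pi(a)\pi(b)}\rho(b-a)\,v_{\bx(b,a)\bz},\\
c_iv_{\bx(a,a+1)\bz}=(-1)^{\pi(\bx)}v_{\bx\bz},\qquad u_i^tv_{\bx\bz}=(-1)^{\pi(\bx)+\pi(t)}v_{\bx(t,t-1)\bz}.
\end{gather*}
A composite of moves is nonzero in this system exactly when all the words it visits are words for $D$. By Lemma \ref{nonzero}, the same is true in $L(D)$. Since (M0)--(M5) hold in $L(D)$, it follows that (M0) holds here, and that the two sides of each of (M1)--(M5) vanish together.

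When they do not vanish, we compare scalars. Inserting or deleting two adjacent letters changes the parity of a word, while a swap does not. This gives (M1) and (M2). The two conditions in \eqref{rho} give (M4) and (M3). The two sides of (M5) carry the same three scalars.

By Lemma \ref{moves} we obtain a tower. It is regular and has the same weight multiplicities as $L(D)$, so it is isomorphic to $L(D)$. The stated formulas are \eqref{shape} and $e_i=u_ic_i$, where the term $t=b$ vanishes by (M0).
\end{proof}

\section{A Bratteli diagram}\label{branching}

We again allow any $p\neq2$.

\subsection{Restriction from $\sv_n$ to $\sv_{n-1}$}
The restriction of $L_n(D)$ is the direct sum of the eigenspaces of $y_n$. By Lemma \ref{heaps}(2), the eigenvalues are the last letters of the reduced words for $D$.

\begin{theorem}\label{restriction}
Let $n\geq2$, and let $R\neq0$ be the $a$-eigenspace of $y_n$ on $L_n(D)$. The composition factors of $R$ over $\sv_{n-1}$ are the $L_{n-1}(E)$ with $EU_a=D$ and $1\leq\ell(E)\leq n-1$, each occurring once. If $n>\ell(D)$, then $R$ is indecomposable, with irreducible socle $L_{n-1}(DU_{a-1})$ and irreducible head $L_{n-1}(DU_{a+1})$.
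\end{theorem}

\begin{proof}
We have $R=M_{n-1}$ for $M=L(D)^a$. The weights of $M$ are the words $\bx$ with $U_\bx U_a=D$, each with multiplicity one. This gives the composition factors.

For each such $\bx$, Lemma \ref{local}(2) provides isomorphisms
$$M_{\bx(a,a+1)}\longrightarrow M_\bx\longrightarrow M_{\bx(a,a-1)}.$$
They do not involve the last strand of $L(D)$, so they are operators of the tower $M$. Hence every nonzero subtower of $M$ contains the weight spaces of all words for $DU_{a-1}$. Also, the weight space of any word for $DU_{a+1}$ generates $M$. If $n>\ell(D)$, both elements have words of length $n-1$. Now apply these statements to the subtowers generated by submodules of $R$.
\end{proof}

Thus the Bratteli diagram has an edge from $E$ at level $n-1$ to $D$ at level $n$ for each $a$ with $EU_a=D$. It is the right Cayley graph of $\TL\setminus\{0\}$, arranged by levels, and its paths index the basis of eigenvectors.

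\subsection{The finite algebra and Pascal's triangle}

\begin{corollary}\label{finite}
The irreducible calibrated representations of $\sBr_n$ are the $L_n(D)$ for which every reduced word for $D$ begins with $0$. Equivalently, they are the $L_n(X)$ with $X$ an irreducible calibrated $\K S_m$-module and $m\in\{n,n-2,\dots\}$ positive.
\end{corollary}

\begin{proof}
By Lemma \ref{heaps}(2), the first letters of the words of length $n$ for $D$ are the first letters of its reduced words. So $y_1$ vanishes on $L_n(D)$ if and only if it vanishes on $L_m(D)$, where $m=\ell(D)$. Finally, $\Hdeg_m/(y_1)=\K S_m$.
\end{proof}

For $p>0$, the modules $X$ that occur are the completely splittable ones \cite{Ruff}. By \cite{Kl}, these are labeled by the $p$-regular partitions $(\lambda_1,\dots,\lambda_r)$ with $\lambda_1-\lambda_r+r\leq p$.

For $p=0$, every Specht module $S(\lambda)$ occurs, and $D$ is the product of the content sequence of any standard tableau of shape $\lambda$. So all irreducible $\sBr_n$-modules are calibrated, in agreement with \cite{Ne}, and Theorem \ref{formulas} gives matrices for all of them. The module $L_n(S(\lambda))$ is the irreducible quotient $\mathrm L(\lambda)$ of the cell module built from $S(\lambda)$. This is the labeling of \cite{Co}, up to the transposition caused by different sign conventions.

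\begin{example}
Let $p=0$. The weights of $\mathrm C_\alpha(\Lambda^kV_n)$ in \cite{IN} are the walks from $\alpha$ to $\alpha+n-1-2k$ with steps $\pm1$. Each such walk has the same product $D$ as the monotone walk with these endpoints. So $\mathrm C_\alpha(\Lambda^kV_n)\cong L_n(D)$. For $\alpha=0$, the monotone walk is the content sequence of a row or a column. Hence
$$\mathrm C_0(\Lambda^kV_n)\cong\begin{cases}\mathrm L(n-2k)&\text{if }2k\leq n-1,\\ \mathrm L(1^{2k+2-n})&\text{if }2k\geq n-1,\end{cases}$$
as predicted in \cite[\S4.3]{IN}. For these $D$, Theorem \ref{restriction} is the non-split restriction rule of \cite[\S4.1]{IN}, and the Bratteli diagram is Pascal's triangle.

The smallest new label is $\lambda=(2,1)$, with $D=U_0U_1U_{-1}$. This element has $16$ words of length $5$, so the $\sBr_5$-module $\mathrm L(2,1)$ has dimension $16$. One of its weights is $(0,1,2,1,-1)$, which is not a walk.
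\end{example}

\subsection{Final remarks}
1. For $p>0$, Theorem \ref{main} gives the classification and the characters, and Lemma \ref{paths} provides towers from which every $L(D)$ is obtained by shifting and taking subquotients. We do not have closed formulas for the matrices in that case. The parity function $\pi$ does not exist, and the proof of Lemma \ref{nonzero} uses the plane rather than the cylinder.

2. Theorem \ref{main}(3) labels the irreducible representations that are not calibrated, but it does not determine their characters.

\end{document}
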